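\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathfrak S_n}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Affine charts of generic torus orbit closures]
{Affine charts of generic torus orbit closures\\ in Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Masuda determined the fan of a generic torus orbit closure $Y_w$ in a
Schubert variety of type $A$, and proved that $Y_w$ is smooth at a fixed point
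$uB$ exactly when a certain graph $\Gamma_w(u)$ is a forest. We give a short,
self-contained proof of both results. We put a point of the orbit in echelon
form at $uB$ and read its nonzero entries as the arcs of a directed graph.
This graph gives the coordinate ring of $Y_w$ near $uB$, and its transitive
reduction is $\Gamma_w(u)$. Their formula for the Poincar\'e polynomial of a
smooth $Y_w$ also follows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $G=\GL_n(\C)$, and denote by $B$ and $T$ its subgroups of upper
triangular and of diagonal matrices. We identify $u\in\Sn$ with the matrix
having columns $e_{u(1)},\dots,e_{u(n)}$. The $T$-fixed points of the Schubert
variety $X_w=\overline{BwB/B}$ are the points $uB$ with $u\le w$ in Bruhat
order. A point $x\in X_w$ is \emph{generic} if $\overline{Tx}$ contains all of
them, and in that case we put $Y_w=\overline{Tx}$.

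In this paper we give a simpler proof of the three theorems of Lee and
Masuda~\cite{LM} on $Y_w$, the central one being the smoothness criterion,
Theorem~\ref{thm:B}. We regard $u\in\Sn$ as the word $u(1)\cdots u(n)$. We
write $a\prec_u b$ if the letter $a$ stands to the left of $b$, and $t_{a,b}u$
for the word with $a$ and $b$ exchanged. Put $[m]=\{1,\dots,m\}$ and
$u[d]=\{u(1),\dots,u(d)\}$. For subsets $I,J\subset[n]$ of equal size,
$I\le J$ means that $|I\cap[m]|\ge|J\cap[m]|$ for all $m$. Equivalently, the
increasing list of $I$ is entrywise at most that of $J$.

The first theorem describes the fan. The \emph{retraction} $u=R_w(v)$ of
$v\in\Sn$ is built from left to right: $u(d)$ is the leftmost letter $b$ of
$v$ such that
\begin{equation}\label{eq:admissible}
b\notin u[d-1]\quad\text{and}\quad u[d-1]\cup\{b\}\le w[d].
\end{equation}
Let $C(v)=\{\alpha\in\R^n\mid \alpha_{v(1)}\le\dots\le\alpha_{v(n)}\}$, and
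let $F_w\subset\R^n$ be spanned by the cocharacters of $T$ that act trivially
on $Y_w$.

\begin{theorem}[{\cite[Theorem 1.1]{LM}}]\label{thm:A}
The variety $Y_w$ is a normal toric variety. For $u\le w$, the maximal cone of
its fan belonging to $uB$ is the image in $\R^n/F_w$ of
$\bigcup_{R_w(v)=u}C(v)$.
\end{theorem}

We view a pair $(a,b)$ as an arc from $a$ to $b$. An arc of an acyclic
directed graph is \emph{indecomposable} if its ends are joined by no directed
path of length at least two. For $u\le w$ put
\[
\widetilde E_w(u)=\{(a,b)\mid a\prec_u b,\ \ t_{a,b}u\le w,\ \
|\ell(t_{a,b}u)-\ell(u)|=1\},
\]
where $\ell$ is the length function. Let $E_w(u)$ be the set of indecomposable
arcs of $\widetilde E_w(u)$, and let $\Gamma_w(u)$ be the undirected graph
with these edges.

\begin{theorem}[{\cite[Theorem 1.2]{LM}}]\label{thm:B}
For $u\le w$, the point $uB$ is a smooth point of $Y_w$ if and only if
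$\Gamma_w(u)$ is a forest. Consequently $Y_w$ is smooth if and only if all
the graphs $\Gamma_w(u)$, $u\le w$, are forests.
\end{theorem}

Let $a_w(u)$ count the arcs $(a,b)\in E_w(u)$ with $a<b$, and put
$A_w(t)=\sum_{u\le w}t^{a_w(u)}$.

\begin{theorem}[{\cite[Theorem 1.3]{LM}}]\label{thm:C}
A smooth $Y_w$ has Poincar\'e polynomial $A_w(t^2)$. In this case $A_w(t)$ is
palindromic and unimodal.
\end{theorem}

The proof of Theorem~\ref{thm:B} in \cite{LM} starts from the normality
theorem of Carrell and Kurth~\cite{CK}. It finds the fan, studies the fibres
of $R_w$ in the weak order, and then computes the dual cones by induction and
an analysis of adjacent cones. Later work on $Y_w$ \cite{Ga,LMPS} takes this
computation as input. One can instead use normality to identify the fan with
the normal fan of the moment polytope, and then appeal to the results of
Gelfand and Serganova~\cite{GS} or of Tsukerman and Williams~\cite{TW} on its
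edges and faces. Theorem~\ref{thm:A} has been extended to arbitrary orbits by
Lee, Masuda and Park~\cite{LMP1}, by comparing three kinds of retractions.
Lee, Masuda, Park and Song~\cite{LMPS} showed that the formula in
Theorem~\ref{thm:C} remains true for singular $Y_w$, and Gaetz~\cite{Ga}
showed that smoothness need only be tested at $wB$. We do not reprove these
extensions.

Our proof goes directly to the coordinate ring of $Y_w$ near $uB$. The nonzero
coordinates of $x$ in the standard chart at $uB$ form a directed graph $S$,
and the ring is generated by one monomial for each arc. Each coordinate is
also a quotient of two Pl\"ucker coordinates. Because of this, the rule
defining $R_w(v)=u$ says precisely that $v$ is a linear extension of $S$,
which gives Theorem~\ref{thm:A}. A single degeneration shows that the
indecomposable arcs of $S$ form $E_w(u)$, which gives Theorem~\ref{thm:B}
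independently of Theorem~\ref{thm:A}. We use no weak order, moment map or
polytope, and normality is proved along the way.

Several ingredients are known, although we prove them here. The charts are
classical. They are used in \cite[\S2]{LMP2} to prove the theorem of \cite{GS}
that edges of moment polytopes are parallel to roots, and the first
implication of Lemma~\ref{lem:key} is a local form of that theorem. The
combinatorics in Lemma~\ref{lem:ring} is that of the root cone of a poset; see
\cite[\S3]{PRW} and \cite[\S5]{BFLR}. The splitting of a transposition in
Proposition~\ref{prop:E} has counterparts in \cite[\S7]{LM} and
\cite[\S3]{Ga}, and the description of the cones by linear extensions is
deduced from \cite{LM} in \cite[\S4]{Ga}. The contribution of this paper is
the direct route from the matrix entries of $x$ to $R_w$ and $\Gamma_w(u)$.

Section~\ref{sec:charts} treats an arbitrary torus orbit closure in a chart.
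Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in
Sections~\ref{sec:fan}, \ref{sec:smooth} and \ref{sec:poincare} respectively.
We use two textbook facts on Bruhat order \cite[Chapter 2]{BjB}.
\begin{enumerate}
\item[(B1)] We have $u\le w$ if and only if $u[d]\le w[d]$ for all $d$.
\item[(B2)] Let $a\prec_u b$. If $a<b$, then $u<t_{a,b}u$. In either case,
$|\ell(t_{a,b}u)-\ell(u)|=1$ if and only if no letter $c$ with
$a\prec_u c\prec_u b$ has its value between $a$ and $b$.
\end{enumerate}

\section{Torus orbit closures in affine charts}\label{sec:charts}

In this section $x\in G/B$ is arbitrary and $Y=\overline{Tx}$. For
$J\subset[n]$, the Pl\"ucker coordinate $p_J$ is the minor of a representing
matrix on the rows $J$ and the first $|J|$ columns. The set $\{p_J\ne0\}$ is
open and $T$-stable, so
\begin{equation}\label{eq:open}
p_J(y)\ne0\ \text{ for some } y\in Y\quad\Longrightarrow\quad p_J(x)\ne0 .
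\end{equation}
Put $U_u=\{y\in G/B\mid p_{u[d]}(y)\ne0\text{ for all }d\}$. A set $J$ with
$p_J(x)\neq0$ can be shrunk by one element (Laplace expansion) or enlarged by
one element (extension of independent rows to a basis) while keeping the minor
nonzero. Therefore the sets $U_u$ cover $G/B$, and
\begin{equation}\label{eq:chain}
p_J(x)\ne0\iff J=u[\,|J|\,]\ \text{ for some $u$ with } x\in U_u .
\end{equation}

By Gaussian elimination, a point of $U_u$ has a unique representing matrix
whose $d$th column is
\[
e_a+\sum_{b\,:\,a\prec_u b}z_{ab}\,e_b,\qquad\text{where } a=u(d).
\]
The $z_{ab}$ identify $U_u$ with an affine space whose origin is $uB$. The
element $\diag(s_1,\dots,s_n)$ multiplies $z_{ab}$ by $s_b/s_a$. In
particular, for $\alpha\in\Z^n$, the one-parameter subgroup
$\lambda^\alpha(s)=\diag(s^{\alpha_1},\dots,s^{\alpha_n})$ multiplies it by
$s^{\alpha_b-\alpha_a}$. The submatrix on the rows $u(1),\dots,u(d-1),b$ and
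the first $d$ columns is triangular with diagonal $1,\dots,1,z_{ab}$. Hence
\begin{equation}\label{eq:minor}
z_{ab}=\pm\, p_{u[d-1]\cup\{b\}}\big/p_{u[d]}\qquad (a=u(d)\prec_u b).
\end{equation}
If $\alpha_c=u^{-1}(c)$ for all $c$, then $\lambda^\alpha(s)$ contracts $U_u$
to $uB$ as $s\to0$. Together with \eqref{eq:open}, this gives
\begin{equation}\label{eq:fixed}
uB\in Y\iff x\in U_u .
\end{equation}

Now fix $u$ with $uB\in Y$, and consider the directed graph on $[n]$ with arcs
\[
S=\{(a,b)\mid a\prec_u b,\ z_{ab}(x)\ne0\}.
\]
It is acyclic, since all arcs point to the right in $u$. Let $E\subset S$ be
the set of indecomposable arcs. The ends of any arc of $S$ are joined by a
directed path in $E$, namely by any longest directed path between them. We
call $e_b-e_a$ the \emph{vector} of the arc $(a,b)$, and let $M\subset\Z^n$ be
the monoid generated by the vectors of the arcs of $S$.

\begin{lemma}\label{lem:ring}
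We have $Y\cap U_u=\Spec\C[M]$, and this variety is normal. The weights of
its tangent space at $uB$ are the vectors of the arcs of $E$, each occurring
once. It is smooth at $uB$ if and only if $E$ is a forest as an undirected
graph.
\end{lemma}

\begin{proof}
The orbit map $T\to U_u$ pulls $z_{ab}$ back to $z_{ab}(x)\,s_b/s_a$. So the
closure of its image has coordinate ring $\C[M]$.

The vectors of a set of arcs are linearly independent exactly when the arcs
form a forest. Indeed, a cycle gives a linear relation. In a forest, the
coefficient of an arc at a leaf is, up to sign, the coordinate at that leaf,
and we can remove this arc and continue. This also shows that an integer
vector in the span of a forest has integer coefficients. By Carath\'eodory's
theorem, an integer point of the cone $\R_{\ge0}M$ is a nonnegative
combination of independent arc vectors, so it lies in $M$. Thus $M$ is
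saturated and $\C[M]$ is normal.

The functional $e_c\mapsto u^{-1}(c)$ is positive on all arc vectors, so no
nonempty sum of them vanishes. The ideal $\mathfrak m$ of $uB$ therefore has
basis $M\setminus\{0\}$, and $\mathfrak m/\mathfrak m^2$ has as basis the arc
vectors that are not sums of two or more arc vectors. The vector of a
decomposable arc is such a sum. Conversely, suppose that $e_b-e_a$ is such a
sum. Among the summands, some arc leaves $a$, and every vertex other than $b$
that is entered is also left. Hence they contain a directed path from $a$ to
$b$. The remaining summands add up to zero, so there are none, and $(a,b)$ is
decomposable. Thus the $z_{ab}$ with $(a,b)\in E$ form a basis of
$\mathfrak m/\mathfrak m^2$, which proves the second assertion.

The vectors of $E$ generate $M$, so their rank is $\dim Y$. The point $uB$ is
smooth if and only if this rank equals $|E|$, that is, if and only if $E$ is
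a forest.
\end{proof}

The next lemma compares $E$ and $S$ with the fixed points of $Y$.

\begin{lemma}\label{lem:key}
For $a\prec_u b$ we have
\[
(a,b)\in E\quad\Longrightarrow\quad t_{a,b}uB\in Y
\quad\Longrightarrow\quad (a,b)\in S .
\]
\end{lemma}

\begin{proof}
Let $(a,b)\in E$. Contracting this arc of $S$ creates no directed cycle,
because there is no other directed path between $a$ and $b$. Number the
vertices of the contracted graph so that the numbers increase along arcs. This
gives $\alpha\in\Z^n$ with $\alpha_a=\alpha_b$, and with
$\alpha_{a'}<\alpha_{b'}$ for every other arc $(a',b')$ of $S$. The only
nonzero coordinate of $\lim_{s\to0}\lambda^\alpha(s)x\in Y$ is then $z_{ab}$.
So $Y$ contains the $T$-orbit of this limit, which is the punctured
$z_{ab}$-axis. The point $z_{ab}=z$ of the axis is represented by the matrix
$u$ with its columns $e_a,\ e_b$ replaced by $e_a+ze_b,\ e_b$, or equally well
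by $z^{-1}e_a+e_b,\ e_a$. As $z\to\infty$ it tends to $t_{a,b}uB$, which
therefore lies in $Y$.

For the second implication, let $a=u(d)$. The coordinate
$p_{u[d-1]\cup\{b\}}$ is nonzero at $t_{a,b}uB$. If this point lies in $Y$,
then $z_{ab}(x)\ne0$ by \eqref{eq:open} and \eqref{eq:minor}.
\end{proof}

\section{Fan of $Y_w$}\label{sec:fan}

By \eqref{eq:fixed}, the generic points of $X_w$ are those lying in $U_u$ for
all $u\le w$. They exist because $X_w$ is irreducible. From now on $x$ is
generic and $Y=Y_w$, so that
\begin{equation}\label{eq:generic}
x\in U_u\iff uB\in Y_w\iff u\le w .
\end{equation}

\begin{lemma}\label{lem:plucker}
If $|J|=d$, then $p_J(x)\ne0$ if and only if $J\le w[d]$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain} and \eqref{eq:generic}, $p_J(x)\ne0$ means that $J=u[d]$
for some $u\le w$. This implies $J\le w[d]$ by (B1). Conversely, let
$J\le w[d]$, and let $u$ list first $J$ and then its complement, both in
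increasing order. With $j=|J\cap[m]|$ we have
\[
|u[k]\cap[m]|=
\begin{cases}\min(k,\,j)&\text{if }k\le d,\\
\min(m,\,j+k-d)&\text{if }k\ge d.\end{cases}
\]
Since $j\ge|w[d]\cap[m]|$, the right-hand side is at least $|w[k]\cap[m]|$. So
$u\le w$ by (B1).
\end{proof}

In particular, by \eqref{eq:chain}, a letter satisfying \eqref{eq:admissible}
exists at each step of the construction of $R_w(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:ring}, $Y_w$ is a normal toric variety covered by the charts
$Y_w\cap U_u=\Spec\C[M]$ for $u\le w$. Fix such a $u$. The subspace $F_w$ is
the annihilator of $M$, and the cone belonging to $uB$ is the image in
$\R^n/F_w$ of the dual cone
\[
M^\vee=\{\alpha\in\R^n\mid \alpha_a\le\alpha_b\text{ for all }(a,b)\in S\}.
\]
Call $v$ a \emph{linear extension} of $S$ if $a\prec_v b$ for all $(a,b)\in S$.
Then $M^\vee$ is the union of the cones $C(v)$ over the linear extensions $v$.
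Indeed, it contains these cones, and sorting the coordinates of any
$\alpha\in M^\vee$, with ties broken by $\prec_u$, gives a linear extension
$v$ with $\alpha\in C(v)$.

By Lemma~\ref{lem:plucker} and \eqref{eq:minor}, the letters $b$ satisfying
\eqref{eq:admissible} are $u(d)$ and the heads of the arcs of $S$ leaving
$u(d)$. By definition, $R_w(v)=u$ holds exactly when, for every $d$, the
letter $u(d)$ is the leftmost of these in $v$. This says that $v$ is a linear
extension of $S$.
\end{proof}

\section{Smoothness of $Y_w$ and the graph $\Gamma_w(u)$}\label{sec:smooth}

Fix $u\le w$, and let $E\subset S$ be as in Section~\ref{sec:charts}.

\begin{proposition}\label{prop:E}
$E=E_w(u)$.
\end{proposition}

\begin{proof}
It suffices to show that $E\subset\widetilde E_w(u)\subset S$. For then the
arcs of $E$ stay indecomposable in $\widetilde E_w(u)$, while each of its
other arcs is decomposed by a path in $E$.

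The second inclusion follows from Lemma~\ref{lem:key}. For the first, let
$(a,b)\in E$. The same lemma gives $t_{a,b}u\le w$. Suppose that
$|\ell(t_{a,b}u)-\ell(u)|\ne1$. By (B2), some letter $c$ lies between $a$ and
$b$ both in position and in value. Consider the six words obtained from $u$ by
permuting $a,c,b$. The one in which these letters decrease is the largest in
Bruhat order, since each of the others can be raised by exchanging an
increasing pair. This largest word is $u$ or $t_{a,b}u$, so all six are at
most $w$. In particular $t_{a,c}u\le w$ and $t_{c,b}u\le w$. By
Lemma~\ref{lem:key}, both $(a,c)$ and $(c,b)$ lie in $S$, contrary to the
indecomposability of $(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion is Lemma~\ref{lem:ring} combined with
Proposition~\ref{prop:E}. The singular locus of $Y_w$ is closed and
$T$-stable, so it contains $uB$ whenever it meets $U_u$. This gives the second
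assertion.
\end{proof}

\begin{example}
Let $w=3412$. For $u=2143$, Lemma~\ref{lem:plucker} and \eqref{eq:minor} give
\[
S=\{(2,1),(2,3),(1,4),(1,3),(4,3)\}.
\]
Here $E$ is the path $2\to1\to4\to3$, and $Y_w\cap U_u\cong\C^3$. For $u=w$ we
get the $4$-cycle $S=E=\{(3,1),(3,2),(4,1),(4,2)\}$. After rescaling the
coordinates, $Y_w\cap U_w$ is the quadric cone $z_{31}z_{42}=z_{32}z_{41}$.
\end{example}

\begin{remark}
Lemmas~\ref{lem:ring} and \ref{lem:key} do not assume genericity. They show
that any torus orbit closure $Y\subset G/B$ is smooth at a fixed point
$uB\in Y$ if and only if the indecomposable arcs of
$\{(a,b)\mid a\prec_u b,\ t_{a,b}uB\in Y\}$ form a forest.
\end{remark}

\section{Poincar\'e polynomial of $Y_w$}\label{sec:poincare}

As in \cite{LM}, it remains to count positive tangent weights. We use the
following theorem of Bia\l ynicki-Birula \cite{BB1,BB2}. If $\C^*$ acts on a
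smooth complex projective variety with finitely many fixed points, then the
Poincar\'e polynomial of the variety is $\sum_p t^{2n_p}$. Here $p$ runs over
the fixed points, and $n_p$ is the number of positive weights of the tangent
space at $p$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\C^*$ act by $\lambda^\alpha$ with $\alpha=(1,2,\dots,n)$. It scales
$z_{ab}$ with the nonzero weight $b-a$, so its fixed points in $Y_w$ are the
points $uB$ with $u\le w$. By Lemma~\ref{lem:ring} and
Proposition~\ref{prop:E}, its tangent weights at $uB$ are the numbers $b-a$
for $(a,b)\in E_w(u)$. Exactly $a_w(u)$ of them are positive, so the
Poincar\'e polynomial is $A_w(t^2)$. Poincar\'e duality makes $A_w(t)$
palindromic, and the hard Lefschetz theorem makes it unimodal.
\end{proof}

\end{document}
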